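\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Title#1{\begin{center} {\Large #1 } \end{center}}
\def\MS{\overline{MS}}

\begin{document}

\Title{LIGHT-FERMION MASSES AT FIRST ORDER\\ IN PRECISION ELECTROWEAK PHYSICS}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction and Brief Historical Perspective}
\noindent
For more than forty years, the Standard Model (SM) has been tested by
calculating $m_W$ and $\sin^2\theta^{lept}_{eff}=s^2_{eff}$ from $\alpha$,
$G_\mu$ and $m_Z$. Sirlin's review of 1999 \cite{S99} summarized these
predictions in two simple formulae \cite{DGPS}, with theoretical errors of
7 MeV and $6\times10^{-5}$. The complete two-loop corrections followed
\cite{TWO}, and later the leading fermionic three-loop terms \cite{CF}. In
2026 the $O(\alpha^2\alpha_s)$ corrections to $\Delta r$ were completed, and
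raised $m_W$ by 3.14 MeV \cite{DFGU}. The QCD corrections were re-evaluated at
three loops \cite{PRV} and extended to four \cite{MM}. The new four-loop terms
shift $m_W$ by $-0.8$ MeV in the on-shell scheme and by $-0.2$ MeV in the $\MS$
scheme. These efforts are aimed at FCC-ee, where the projected errors in $m_W$
are 0.18 MeV (statistical) and 0.16 MeV (systematic) \cite{DFGU}.

All these predictions treat the light fermions, $e$ through $b$, in a way that
goes back to the early analysis of mass singularities \cite{MS}. Their masses,
and the physics of hadrons, are kept in the single number $\Delta\alpha$ and
are dropped from the remaining multi-loop electroweak diagrams. At one loop,
the error of this procedure is $O(m_f^2/m_W^2)$.

We show that from two loops on the error is of \emph{first} order. The leading
omitted term in the pole mass is
\begin{equation}
\delta m_W=\frac{\alpha^2}{4}\sum_{f\neq t} w_f\,m_f ,
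\label{lead}
\end{equation}
where $w_f$ is the squared charge of $f$ times its number of colors. We
identify all first-order terms in $m_W$ and $s^2_{eff}$, to all orders in the
couplings. The one that generalizes Eq.~(\ref{lead}) is given, exactly in QCD,
by a sum rule for the Adler function. We evaluate it in closed form at
$O(\alpha^2\alpha_s)$, and obtain the large-order behavior of the
$O(\alpha^2\alpha_s^n)$ corrections. The sum rule amounts to 0.063 MeV. This is
a quarter of the projected experimental error, and far below the present
theoretical error of a few MeV.

The mechanism is familiar from heavy-quark physics, and we borrow freely from
that subject. The quark pole mass has a term linear in a lighter mass
\cite{GBGS,HO}. It is linearly sensitive to the infrared \cite{REN}, even if
the quark is unstable \cite{SW}, and this sensitivity cancels against that of
the potential in threshold problems \cite{PS}. Two-loop electroweak
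counterterms with unexpanded fermion masses have just become available
\cite{CHEN}, and Eq.~(\ref{lead}) should be implicit in them. To our knowledge,
it has not been isolated or included in a prediction of $m_W$, and its
all-order and hadronic extensions have not been given.

\section{Input Parameters}
\noindent
It is convenient to divide the inputs into two groups.\\
1) The first consists of $\alpha(m_Z^2)=\alpha/(1-\Delta\alpha)$, $G_\mu$,
$m_Z$, $M_H$, $m_t$ and $\alpha_s(m_Z)$. The masses of unstable particles are
defined from the complex pole \cite{POLE}, and $M$ denotes any of the heavy
masses. We call $F_W$ and $F_s$ the functions of these inputs that give $m_W$
and $s^2_{eff}$ when the light fermions are massless. They are the objects
calculated in Refs.~\cite{TWO}--\cite{MM}.\\
2) The second consists of the light masses and $\Lambda_{QCD}$, denoted
collectively by $m$. We employ $m_\mu=0.1057$, $m_\tau=1.777$,
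$\bar m_c(\bar m_c)=1.273$ and $\bar m_b(\bar m_b)=4.183$, in GeV \cite{PDG},
with $\alpha_s=0.385$, $0.225$ and $0.118$ at $\bar m_c$, $\bar m_b$ and $m_Z$.

We write $s^2=1-c^2=1-m_W^2/m_Z^2$ and $a=\alpha_s/\pi$. Powers of $\ln(M/m)$
are understood in all order estimates.

\section{First-Order Terms in \boldmath{$m_W$} and
\boldmath{$\sin^2\theta^{lept}_{eff}$}}
\noindent
The general result is
\begin{equation}
m_W=F_W(m_t-\Lambda_t)+\Lambda_\gamma+O(m^2/M),\qquad
s^2_{eff}=F_s(m_t-\Lambda_t)+O(m^2/M^2).
\label{main}
\end{equation}
Here $\Lambda_\gamma$ is the self-energy of a static unit charge in
QED$\times$QCD with the physical light fermions, minus the same quantity with
massless ones. $\Lambda_t$ is its analogue for a source with the charges of
the top quark. It is absent if the input is the $\MS$ top mass rather than the
pole mass.

The derivation rests on the standard expansion by regions \cite{BS} and, for
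$\Lambda_{QCD}$, on the operator product expansion at momenta of order $M$. We
hold fixed the $\MS$ parameters of the SM at the scale $M$. In dimensional
regularization, each quantity splits into hard parts, which are Taylor series
in the $m_f$, and matrix elements in an effective theory of the light fields.
We examine these in turn.

\noindent
A) Hard parts.\\
Perturbation theory is invariant under $f_R\to-f_R$ combined with a change of
sign of the Yukawa coupling of $f$. The hard contributions to our quantities
are therefore even in each $m_f$. Their leading term is the massless
calculation, since the soft integrals have no scale when $m=0$.

\noindent
B) $\alpha(m_Z^2)$ and $G_\mu$.\\
The first is related to the $\MS$ coupling by the photon self-energy at
$q^2=m_Z^2$, whose mass corrections start at $m^2/M^2$. The second is the
coefficient of the dimension-six Fermi operator, once the QED corrections of
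the Fermi theory are removed. Operators of odd dimension flip a chirality and,
by the symmetry in A), come with a factor $m_f$. The corrections are again of
relative order $m^2/M^2$.

\noindent
C) Pole masses.\\
Near its pole, a heavy particle of momentum $Mn+k$, with $n^2=1$, is described
by \cite{BCSZ}
\begin{equation}
{\cal L}=\Phi^\dagger\,(i\,n\cdot D-\Delta)\,\Phi+O(1/M).
\label{eft}
\end{equation}
The constant $\Delta$ is a hard coefficient. It includes $-i\Gamma/2$, because
the decay products are energetic. No other heavy line can be brought on shell
by soft quanta, as the SM masses do not lie at thresholds for two heavy
particles. The omitted terms contain light-field operators of dimension two or
more, such as $D^2$ and $F_{\mu\nu}$, and displace the pole by $O(m^2/M)$.

The substitution $\Phi\to e^{-i\Delta\,n\cdot x}\Phi$ removes $\Delta$, even
though it is complex. The remaining propagator is a straight Wilson line. Thus
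the first-order displacement of the pole is the self-energy of that line, and
it does not depend on the ratio $\Gamma/m$. For $Z$ and $H$ we have
$D=\partial$, and there is no displacement. For $W$ and $t$ it equals
$\Lambda_\gamma$ and $\Lambda_t$. The coefficient of the Wilson line is fixed
by gauge invariance, so it receives no electroweak correction.

\noindent
D) $s^2_{eff}$.\\
This parameter is defined by the ratio of the $Z$ couplings to massless right-
and left-handed leptons. Each coupling is a hard coefficient times a matrix
element of the low-energy theory. Since QED and QCD conserve parity, the two
matrix elements are equal and cancel. An operator suppressed by one power of
$m/M$ has one additional index transverse to the decay axis. It changes the
angular momentum about that axis by one unit, while the helicity of a massless
lepton is conserved. Its matrix element therefore vanishes.

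In summary, $\alpha(m_Z^2)$, $G_\mu$, $m_Z$, $M_H$ and $s^2_{eff}$ keep their
massless values to first order, while the $W$ and top pole masses exceed theirs
by $\Lambda_\gamma$ and $\Lambda_t$. Eliminating the $\MS$ parameters, one
obtains Eq.~(\ref{main}).

The basic corrections are defined by
$s^2c^2=A^2/[m_Z^2(1-\Delta r)]$ and
$\hat s^2=A^2/[m_W^2(1-\Delta\hat r_W)]$, with
$A^2=\pi\alpha/\sqrt2G_\mu$. The shift $\Lambda_\gamma$ changes them by
\begin{equation}
\frac{\delta(\Delta r)}{1-\Delta r}=
-2\,\frac{c^2-s^2}{s^2}\,\frac{\Lambda_\gamma}{m_W}\quad;\quad
\frac{\delta(\Delta\hat r_W)}{1-\Delta\hat r_W}=2\,\frac{\Lambda_\gamma}{m_W}.
\label{dr}
\end{equation}
It leaves $\Delta\hat r$ and $\Delta r_{eff}$ unchanged.

\section{The Running of \boldmath{$\alpha$}. A Sum Rule for
\boldmath{$\Lambda_\gamma$}}
\noindent
The energy of the static charge is the limit of
$-T^{-1}\ln\langle\exp(ie\int_0^TA_4\,d\tau)\rangle$ for large Euclidean time
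$T$. We expand the logarithm in connected photon correlators. The odd ones
vanish by charge conjugation, and the four-point one starts at $O(\alpha^4)$.
The two-point function enters at zero energy, where its gauge-dependent part
drops out. It gives
$\frac12\int d^3Q\,(2\pi)^{-3}\,4\pi\alpha(-Q^2)/Q^2$, with
$\alpha(-Q^2)=\alpha/[1-\Delta\alpha(-Q^2)]$. Therefore
\begin{equation}
\Lambda_\gamma=\frac1\pi\int_0^\infty dQ\,
\left[\alpha(-Q^2)-\alpha_0(-Q^2)\right]+O(\alpha^4m).
\label{sum}
\end{equation}
The subscript 0 refers to the massless theory with the same $\MS$ couplings.
In each order of perturbation theory the bracket falls like $m^2/Q^2$ at large
$Q$, and it is at most logarithmic at small $Q$. The integral converges, and
the regulator can be removed.

We now introduce the Adler function and the ratio $R(s)$, including leptons:
\begin{displaymath}
\frac{d\Delta\alpha(-Q^2)}{d\ln Q^2}=\frac{\alpha}{3\pi}D(Q^2)\quad;\quad
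D(Q^2)=Q^2\int_0^\infty\frac{ds\,R(s)}{(s+Q^2)^2}.
\end{displaymath}
Integrating Eq.~(\ref{sum}) by parts, and using
$\int_0^\infty dQ\,Q^2/(s+Q^2)^2=\pi/(4\sqrt s)$, one finds at $O(\alpha^2)$
and to all orders in $\alpha_s$
\begin{equation}
\Lambda_\gamma=\frac{2\alpha^2}{3\pi^2}\int_0^\infty dQ\,(D_0-D)
=\frac{\alpha^2}{3\pi}\int_0^\infty d\sqrt s\;(R_0-R).
\label{adler}
\end{equation}
Thus $m_W$ depends on a second moment of $R$, independent of the one that
gives $\Delta\alpha$. It measures the area missing from $R$ at low energies.
A narrow resonance, $R=(9\pi/\alpha^2)M_V\Gamma_{ee}\,\delta(s-M_V^2)$,
contributes $-\frac32\Gamma_{ee}$ to $m_W$.

It is useful to verify Eq.~(\ref{adler}) directly in the SM. Since
\begin{displaymath}
\frac{\Delta\alpha(-Q^2)}{Q^2}=\frac{\alpha}{3\pi}\int\frac{ds}{s}\,
\frac{R(s)}{s+Q^2},
\end{displaymath}
the $W\gamma$ loop with a vacuum-polarization insertion shifts $m_W$ by
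$(\alpha/3\pi)\int(ds/s)R(s)K(s)$. Here $K(s)$ is the one-loop shift due to a
photon of mass $\sqrt s$. In the unitary gauge, the on-shell numerator at zero
photon momentum is $4m_W^2$. Terms with additional powers of that momentum
reduce to tadpoles, or to the scalar two-point integral multiplied by $s$. Up
to a constant and terms of $O(s\ln s)$,
\begin{displaymath}
K(s)=-\frac{\alpha m_W}{2\pi}\int_0^1dx\,
\ln\left[x^2+(1-x)\frac{s}{m_W^2}\right],
\end{displaymath}
so that $K(s)=K(0)-\frac{\alpha}{2}\sqrt s+O(s\ln s)$. The term $K(0)$
renormalizes the charge in the one-loop graph, and is accounted for by
$\Delta\alpha$. The remaining mass dependence is
$(\alpha/3\pi)\int(ds/s)(R-R_0)[K(s)-K(0)]$. Rescaling $s$ by $m^2$ shows that
only the $\sqrt s$ term contributes at first order, and it reproduces
Eq.~(\ref{adler}).

\section{Closed Forms at Two and Three Loops}
\noindent
A) $O(\alpha^2)$.\\
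For one fermion,
\begin{displaymath}
\Delta\alpha-\Delta\alpha_0=\frac{2\alpha w_f}{\pi}\int_0^1dx\,x(1-x)
\ln\left[1+\frac{m_f^2}{x(1-x)Q^2}\right].
\end{displaymath}
For $0<\nu<2$, its Mellin transform is
\begin{equation}
\int_0^\infty dQ\,Q^{\nu-1}(\Delta\alpha-\Delta\alpha_0)=
\frac{2\alpha w_f\,m_f^{\nu}}{\nu\sin(\pi\nu/2)}\,
\frac{\Gamma^2(2-\nu/2)}{\Gamma(4-\nu)}.
\label{mellin}
\end{equation}
Setting $\nu=1$ and multiplying by $\alpha/\pi$, we obtain
$\Lambda_f=\alpha^2w_fm_f/4$, which is Eq.~(\ref{lead}). The replacement
$\alpha^2w_f\to\frac23\alpha_s^2$ gives $\alpha_s^2m_f/6$, the known linear
term in the quark pole mass \cite{GBGS}.

\noindent
B) $O(\alpha^2\alpha_s)$.\\
We need a moment of the K\"all\'en--Sabry spectral function \cite{KS}. The same
number underlies the linear terms in $g_\mu-2$ \cite{LAP} and in the three-loop
quark mass \cite{HO}, and we evaluate it here for completeness. Let $m_q$ be
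the pole mass, $z=\cos\theta=2m_q/\sqrt s$, and $\beta=\sin\theta$. The
$O(\alpha_s)$ part of $R$ is $\frac43a\,w_qR_1$, where
\begin{align*}
R_1&=\frac{3-\beta^2}{2}\left[(1+\beta^2)\phi-2\beta Y\right]
+\frac{33+22\beta^2-7\beta^4}{16}\,L+\frac38\beta(5-3\beta^2),\\
\phi&=4\,{\rm Li}_2(e^{-L})+2\,{\rm Li}_2(-e^{-L})
-L\left[3\ln\frac{2}{1+\beta}+2\ln\beta\right],
\end{align*}
with $L=\ln[(1+\beta)/(1-\beta)]$ and $Y=2\ln\beta+3\ln(2/z)$. In the massless
theory $R_1=3/4$. The required integral is
\begin{displaymath}
I=\int_0^\infty\frac{d\sqrt s}{2m_q}\left(R_1-\frac34\right)
=-\frac34+\int_0^{\pi/2}d\theta\,\frac{\beta}{z^2}\left(R_1-\frac34\right).
\end{displaymath}
The coefficient of $\phi$ in the last integrand is the derivative of
$2/z+z^3/6$. We integrate it by parts, using $\phi=\pi^2/2$ at $\theta=0$ and
$d\phi/d\theta=2Y/z-L(3\beta/z+2z/\beta)$. This gives
\begin{align*}
I=-\frac34-\frac{13\pi^2}{12}+\int_0^{\pi/2}d\theta\,\bigg\{&
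\frac{9\beta L-6Y}{z^2}+\left(1+\frac23z^2\right)Y\\
&+\left(\frac{13}{3\beta}-\frac56\beta-\frac{13}{48}\beta z^2\right)L
+\frac{3}{4(1+\beta)}+\frac38-\frac98z^2\bigg\}.
\end{align*}
The first term in the braces has the primitive $9L/z-6Y\tan\theta-6\theta$ and
contributes $-3\pi$. The integrals of $Y$, $z^2Y$, $L/\beta$, $\beta L$ and
$\beta z^2L$ are $2\pi\ln2$, $\pi\ln2-5\pi/8$, $\pi^2/2$, $\pi$ and $\pi/6$.
The last three terms give $3/4-3\pi/32$. Adding them,
\begin{displaymath}
I=\frac{13\pi^2}{12}+\frac{8\pi}{3}\ln2-\frac{79\pi}{18}=2.711.
\end{displaymath}
Inserting this in Eq.~(\ref{adler}), and using
$m_q=\bar m_q(1+\frac43a)$, we find
\begin{align}
\Lambda_q&=\frac{\alpha^2}{4}w_qm_q\left[1+\frac43a\left(\frac{316}{27}
-\frac{26\pi}{9}-\frac{64}{9}\ln2\right)\right]\nonumber\\
&=\frac{\alpha^2}{4}w_q\bar m_q\left[1-1.735\,a+O(a^2)\right].
\label{three}
\end{align}
This is the first-order mass correction to the three-loop result of
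Ref.~\cite{DFGU}.

\noindent
C) $O(\alpha^3)$.\\
One contribution follows from B) by replacing $\frac43\alpha_s$ with $\alpha$
times the squared charge. The other is
$(\alpha/\pi)\int dQ\,(\Delta\alpha^2-\Delta\alpha_0^2)$. Its largest terms
arise when the second loop contains a much lighter fermion, and is therefore
linear in $\ln Q$. The logarithmic derivative of Eq.~(\ref{mellin}) at $\nu=1$
is $\ln(4m_f)-3/2$. These terms thus replace $\alpha^2$ in $\Lambda_f$ by
$\alpha^2(-Q_f^2)$, with $Q_f=4e^{-3/2}m_f$. The others change $\Lambda_f$ by
about $1\%$ or less, and we neglect them below.

\section{Asymptotic Behavior of the \boldmath{$O(\alpha^2\alpha_s^n)$}
Corrections}
\noindent
At $O(\alpha)$, the use of the $\MS$ top mass removes the linear infrared
sensitivity of the QCD series for $m_W$. At $O(\alpha^2)$ it reappears.
According to Sections 3 and 4, the only part of $F_W$ that is linearly
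sensitive to momenta below a cutoff $Q_0$ is
$-(2\alpha^2/3\pi^2)\int_0^{Q_0}D_0\,dQ$.

In the large-$\beta_0$ approximation, with $\beta_0=23/12$, the five-quark
Adler function is \cite{BRO}
\begin{align*}
D_0&=\frac{11}{3}\left[1+\frac1{\beta_0}\int_0^\infty du\,
e^{-u/\beta_0a(\mu)}\left(\frac{\mu^2}{Q^2}\right)^uB(u)\right],\\
B(u)&=\frac{32\,e^{5u/3}}{3(2-u)}\sum_{k\ge2}
\frac{(-1)^kk}{[k^2-(1-u)^2]^2}.
\end{align*}
The function $B$ is regular for $|u|<1$, and the $Q$ integration produces the
factor $\mu^{2u}Q_0^{1-2u}/(1-2u)$. The nearest singularity is therefore a pole
at $u=1/2$, whose residue does not depend on $Q_0$. At that point the sum
becomes
\begin{displaymath}
2\sum_{k\ge2}(-1)^k\left[\frac1{(2k-1)^2}-\frac1{(2k+1)^2}\right]
=\frac{34}{9}-4G,
\end{displaymath}
where $G$ is Catalan's constant. Writing the $O(\alpha^2)$ part of $F_W$ as a
series $\sum_n r_na^{n+1}(\mu)$, we obtain in this approximation
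\begin{equation}
r_n\sim-\frac{22\alpha^2}{9\pi^2}\,B(\tfrac12)\,\mu\,(2\beta_0)^n\,n!\quad;\quad
B(\tfrac12)=\frac{128}{81}e^{5/6}(17-18G)=1.864 .
\label{asym}
\end{equation}
The $W$ is colorless, yet the series for its mass grows at the same factorial
rate as that of a quark pole mass. The resulting ambiguity is
$O(\alpha^2\Lambda_{QCD})$, about 1 keV. It cancels against the $D_0$ term of
Eq.~(\ref{adler}), so that $m_W$ itself is unambiguous.

\section{Numerical Values and Simple Formulae}
\noindent
For the leptons we employ Eq.~(\ref{lead}), and for $c$ and $b$ the second line
of Eq.~(\ref{three}). The running of $\alpha$ is included as in Section 5,
with $\Delta\alpha(-Q_f^2)\approx0.007$, $0.020$, $0.017$ and $0.027$ for
$\mu$, $\tau$, $c$ and $b$.

For $u$, $d$ and $s$, Eq.~(\ref{adler}) must be evaluated non-perturbatively.
$F_W$ is known through $O(\alpha^2\alpha_s)$, so the function to be subtracted
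is $D_0=2[1+a(m_Z)]$. Above $Q_0=2$ GeV, the difference $D_0-D$ is perturbative
and belongs to the uncalculated $O(\alpha^2\alpha_s^2)$ terms. Below $Q_0$ we
use the lattice result of Ref.~\cite{CE}, which includes charm:
\begin{displaymath}
\frac{\Delta\alpha_h(-Q^2)}{4\pi\alpha}=\Pi\approx
\frac{0.1094x+0.093x^2+0.0039x^3}{1+2.85x+1.03x^2+0.0166x^3}\quad;\quad
x=\frac{Q^2}{{\rm GeV}^2}.
\end{displaymath}
One has $Q_0\Pi(Q_0)=0.1453$ GeV, and Simpson's rule with a step of 0.25 GeV
gives $\int_0^{Q_0}\Pi\,dQ=0.0778$ GeV. The integral of $D$ is $6\pi^2$ times
their difference, namely 4.00 GeV. Charm accounts for 0.34 GeV of this in
lowest order, and the integral of $D_0$ is 4.15 GeV. The light quarks thus
contribute $(2\alpha^2/3\pi^2)\times0.49$ GeV. In keV, the results are:
\begin{center}
\begin{tabular}{lccc}
\hline
 & $O(\alpha^2)$ & with QCD & with running $\alpha$\\
\hline
$e,\mu,\tau$ & 25.1 & 25.1 & 26.0\\
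$c$ & 22.6 & 17.8 & 18.4\\
$b$ & 18.6 & 16.3 & 17.2\\
$u,d,s$ & -- & 1.8 & 1.8\\
\hline
Sum & & 61.0 & 63.4\\
\hline
\end{tabular}
\end{center}
As an estimate of the error we take the full $O(\alpha_s)$ terms of $c$ and
$b$, added linearly, together with 2 keV for the light quarks:
\begin{equation}
\Lambda_\gamma=63\pm8\ {\rm keV}.
\label{num}
\end{equation}
By Eq.~(\ref{dr}), this corresponds to $\delta(\Delta r)=-3.8\times10^{-6}$.

The time-like form of the sum rule provides a rough check. We take the narrow
resonances, followed by the parton-model continuum from the open-flavor
threshold. For charm, the threshold is 3.73 GeV and $\sum\Gamma_{ee}=7.9$ keV.
For bottom, the values are 10.56 GeV and 2.4 keV \cite{PDG}.
Eq.~(\ref{adler}) then gives 16 keV in each case, in agreement with the table.

The quantity $\Lambda_t$ is known. For a given $\MS$ mass, the $b$ and $c$
masses raise the top pole mass by 11 MeV at two loops and by 16 MeV at three
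\cite{BMNS}. Hence $\Lambda_t=27$ MeV at the order that matches the
$O(\alpha\alpha_s^3)$ calculation of Ref.~\cite{MM}. Taking the $m_t$
derivatives from the formulae of Ref.~\cite{S99}, at $m_t=172.5$ GeV,
Eq.~(\ref{main}) becomes
$$
\sin^2\theta^{lept}_{eff}=F_s+3.1\times10^{-5}\,\frac{\Lambda_t}{{\rm GeV}},
\qquad{\rm (I)}
$$
$$
m_W=F_W+(0.063\pm0.008)\ {\rm MeV}-0.0061\,\Lambda_t .\qquad{\rm (II)}
$$
With the $\MS$ top mass as input, $m_W$ increases by 0.063 MeV and $s^2_{eff}$
is unchanged. With the pole mass, the shifts are $-0.10$ MeV and
$+8\times10^{-7}$. The latter pair refers to a fixed order, since the top pole
mass has an intrinsic ambiguity of about 110 MeV \cite{BMNS}.

Second-order terms must be added separately. Those of $O(\alpha)$ and
$O(\alpha\alpha_s)$ are known \cite{DG}. As they carry one power of $\alpha$
less, they can equal or exceed $\Lambda_\gamma$. The second-order terms in the
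two-loop electroweak diagrams have not been calculated here, and are not
covered by the error in Eq.~(\ref{num}).

\section{\boldmath{$m_W$} at Threshold and in the Resonance Region}
\noindent
A correction to a pole mass is useful only if one knows which mass an
experiment determines. We consider the two methods in turn.

\noindent
A) Threshold scan.\\
Apart from initial-state radiation, the leading $W^+W^-$ cross section is
proportional to the imaginary part of the non-relativistic Green function at
the origin. The free Green function is $m_We^{-\kappa r}/4\pi r$, with
$\kappa^2=-m_W(\sqrt s-2m_W+i\Gamma_W)$ and ${\rm Re}\,\kappa>0$. To first
order, a perturbation $\delta V(r)$ changes its value at the origin by
$-(m_W^2/4\pi)\int dr\,e^{-2\kappa r}\delta V$. This is equivalent to a mass
shift $\kappa\int dr\,e^{-2\kappa r}\delta V$.

The light masses increase the rest energy by $2\Lambda_\gamma$, and they also
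modify the Coulomb potential. The sum of the two effects is
\begin{displaymath}
\delta V(r)=\frac2\pi\int_0^\infty dQ\,(\alpha-\alpha_0)
\left(1-\frac{\sin Qr}{Qr}\right),
\end{displaymath}
where the couplings are evaluated at $-Q^2$. The equivalent mass shift is
\begin{equation}
\delta m(\kappa)=\frac1\pi\int_0^\infty dQ\,(\alpha-\alpha_0)
\left(1-\frac{2\kappa}{Q}\arctan\frac{Q}{2\kappa}\right)
\approx\sum_f\Lambda_f\,\frac{m_f}{\pi\kappa}.
\label{thr}
\end{equation}
The last form holds for $m_f\ll|\kappa|$. It follows from
$\alpha-\alpha_0\to2\alpha^2\sum_f w_fm_f^2/\pi Q^2$ and
$\int_0^\infty dy\,(y-\arctan y)/y^3=\pi/4$. Since
$|\kappa|\ge(m_W\Gamma_W)^{1/2}\approx13$ GeV, it amounts to less than 4 keV.

The first-order term has cancelled, as it does for heavy quarks \cite{PS}. A
scan analyzed with massless fermions, as in Ref.~\cite{THR}, therefore returns
$m_W-\Lambda_\gamma$. Its result may be compared with $F_W$ directly, but
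$\Lambda_\gamma$ must be added before it is quoted as the pole mass.

\noindent
B) Resonance line shape.\\
Here the soft photon momenta are of order $\Gamma_W/2\approx1$ GeV. A fermion
with $2m_f\gg\Gamma_W/2$ can be integrated out of Eq.~(\ref{eft}), and it
leaves $\Lambda_f$ behind as part of the constant $\Delta$. In that limit there
is no cancellation, and the resonance is governed by the true pole. The $\tau$,
$c$ and $b$, which supply $95\%$ of $\Lambda_\gamma$, have pair thresholds
above 3 GeV and satisfy the condition approximately. The corrections in
$\Gamma_W/m_f$ depend on the process, and we have not evaluated them.

\section{Conclusions}
i) $\Delta\alpha$ does not account for the light fermions up to
$O(m_f^2/m_W^2)$. From two loops on, $\Delta r$ and $m_W$ contain terms linear
in the light masses and in $\Lambda_{QCD}$.\\
ii) To all orders, the first-order terms in $m_W$ and $s^2_{eff}$ reduce to two
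static self-energies, Eq.~(\ref{main}). With the $\MS$ top mass only
$\Lambda_\gamma$ remains, and $s^2_{eff}$ has no such term.\\
iii) At $O(\alpha^2)$, $\Lambda_\gamma$ is given exactly in QCD by the sum rule
of Eq.~(\ref{adler}). Its two- and three-loop terms are Eqs.~(\ref{lead}) and
(\ref{three}), and its value is $63\pm8$ keV.\\
iv) In the large-$\beta_0$ approximation, the $O(\alpha^2\alpha_s^n)$
corrections to $m_W$ have a renormalon at $u=1/2$, with the residue given in
Eq.~(\ref{asym}). Its ambiguity is removed by the sum rule.\\
v) Formulae (I) and (II) add these terms to the most recent massless
predictions, and leave a mass-dependent remainder of second order.\\
vi) The linear term cancels in a threshold scan, but not in the line shape when
$2m_f\gg\Gamma_W/2$. In that limit the two determinations of $m_W$ differ by
about $\Lambda_\gamma$.\\
vii) These corrections do not reduce the present overall theoretical error,
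which is dominated by the unknown $O(\alpha^3)$ and $O(\alpha^2\alpha_s^2)$
terms. They will be needed when that error approaches 0.1 MeV.

\end{document}
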